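# A short self-contained proof that sparse partial Latin squares can be completed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu and Feng proved that every $2/25$-dense partial Latin square of large order can be completed. Their proof, like the later ones, finds a fractional triangle decomposition and then quotes a long iterative absorption theorem together with the Haxell–Rödl theorem. We prove the whole result, for every density below $1/6$, in four short lemmas that use only textbook facts. The fractional step takes half a page and needs no linear programming duality.

## 1. Introduction

A partial Latin square of order $n$ is *$\gamma$-dense* if each row, column and symbol is used at most $\gamma n$ times.

We work with spanning subgraphs of $K_{n,n,n}$, with classes $X,Y,Z$. Such a graph is *divisible* if each vertex has equally many neighbours in the two other classes. We call this number the *partite degree* of the vertex. The *defect* of a graph is the largest number of non-neighbours that a vertex has in one of the other classes.

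A *packing* is a set of edge-disjoint triangles, and a *decomposition* is a packing that covers every edge. A *fractional decomposition* is a nonnegative weighting of the triangles that gives each edge total weight $1$.

Deleting a packing preserves divisibility. The entries of a $\gamma$-dense partial Latin square form a packing in $K_{n,n,n}$. Deleting it leaves a divisible graph of defect at most $\gamma n$, whose decompositions are the completions of the square.

### Known results

Daykin and Häggkvist [7] conjectured that every $1/4$-dense partial Latin square is completable. For large $n$, Bartlett [4] proved completability at density about $10^{-4}$, following work of Chetwynd and Häggkvist and of Gustavsson. Bowditch and Dukes [6] reached $1/25$, and Yu and Feng [11] reached $2/25$. He and Cheng [9] then obtained every density below $1/5$. The best known constant is $0.231$, due to Allsop, Bowtell, Lesgourgues and Petrova [1].

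The papers [1, 6, 9, 11] all prove a fractional theorem, and the simplest of their arguments is that of [9]. Each then quotes the following result of Barber, Kühn, Lo, Osthus and Taylor [3, Corollary 1.6].

> **Transfer theorem.** Suppose that for all large $n$, every divisible graph of defect at most $\alpha n$ has a fractional decomposition. Then for each $\gamma<\alpha$ and all large $n$, every divisible graph of defect at most $\gamma n$ has a decomposition.

Its proof is a long iterative absorption argument. It also relies on the Haxell–Rödl theorem [8], and hence on the regularity lemma.

### What is new

**Theorem 1.** *Let $0\le\gamma<1/6$ and let $n$ be sufficiently large. Every divisible graph of defect at most $\gamma n$ has a decomposition. In particular, every $\gamma$-dense partial Latin square of order $n$ is completable.*

Taking $\gamma=2/25$ gives Theorems 1.1 and 1.2 of [11]. Lemma 2 below gives their fractional Theorem 1.3 for every $n$, with $\eta=13/150$. Our constant is smaller than those of [1, 9]. The contribution is the proof, which is simpler in two ways.

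1. **The fractional step is shorter.** We keep He and Cheng's idea of rerouting one perfect matching in every link, in its crudest form. We then average over a stationary distribution of a Markov chain. This removes their use of Farkas' lemma and assignment duality, and we need neither their adaptive routing nor its congestion estimates. A reader who quotes the transfer theorem, as the earlier proofs do, can stop after Section 2.

2. **The transfer theorem is not needed.** Stationarity also shows that all weights are at most $6/n$, so the fractional decomposition can be rounded directly. One explicit gadget then absorbs the uncovered edges in a single round. Sections 3–5 thus replace both [3] and [8] in this range of densities.

Sections 3–5 also build on known ideas. The rounding process adapts the edge-colouring algorithm of Blikstad, Svensson, Vintan and Wajc [5]. The random algebraic template and its octahedra are due to Keevash [10]. The gadget is a relative of the transformers of [2, 3]. We use no result from these papers.

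### Tools

We use Hall's theorem, the existence of a stationary distribution for a finite Markov chain, and two further standard facts.

**(B) Integrality of bipartite matchings.** Let $p$ be a *fractional matching* in a bipartite graph, that is, a nonnegative edge weighting with sum at most $1$ at each vertex. Then there is a random matching that contains each edge $e$ with probability $p(e)$ and always has at least $\lfloor\sum_e p(e)\rfloor$ edges. This is the integrality of flow polytopes. When all vertex sums equal $1$, it is Birkhoff's theorem.

**(A) Azuma's inequality.** A martingale with $m$ steps, each of size at most $b$, ends more than $r$ from its starting value with probability at most $2\exp(-r^2/(2mb^2))$.

We also use the usual consequence of (A) for a function of independent uniformly random injections, with $m$ arguments in total. If composing one injection with a transposition of its target changes the function by at most $b$, then the same bound holds for its deviation from the mean. (Expose the $m$ values one at a time.) We may first condition on some values, and then only transpositions fixing those values matter.

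## 2. The fractional decomposition

Write $E$ for the set of edges of $G$ between $X$ and $Y$. The *link* of $z\in Z$ is the bipartite graph induced by the neighbours of $z$.

**Lemma 2.** *For every $n$, every divisible graph $G$ of defect at most $n/6$ has a fractional decomposition with all weights at most $6/n$.*

**Proof.** We need a fractional perfect matching $f_z\le 6/n$ of each link such that $\sum_z f_z=\mathbf 1$ on $E$. The triangle $xyz$ then gets weight $f_z(xy)$.

*Rerouting a matching.* By Hall's theorem, $G[X,Y]$ has a perfect matching. Let $M=\{x_iy_i:i\in[n]\}$ be any such matching, and fix $z\in Z$. The edges of $M$ inside the link of $z$ leave equally many link vertices unmatched on the two sides, at most $n/6$ on each. Pair these vertices arbitrarily as $(x_a,y_b)$.

For each pair, at least $n-4\cdot n/6=n/3$ indices $i$ have $x_i$ adjacent to $z,y_b$ and $y_i$ adjacent to $z,x_a$. Start with weight $1$ on the edges of $M$ in the link. For each pair, add the average over these $i$ of
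$$\mathbf 1_{x_ay_i}-\mathbf 1_{x_iy_i}+\mathbf 1_{x_iy_b}.$$
The result $f^M_z$ has sum $1$ at every vertex of the link. An edge of $M$ in the link loses at most $(n/6)(3/n)=1/2$, so $f_z^M\geq0$.

An edge $x_jy_k\notin M$ receives at most $3/n$. It receives nothing unless $z$ is non-adjacent to $y_j$ or to $x_k$, which holds for at most $n/3$ vertices $z$. Each edge of $M$ lies in at least $2n/3$ links. Hence $\ell^M=\sum_z f_z^M$ satisfies
$$0\le \ell^M\le 1\ \text{ on }E\setminus M,\qquad n/3\le \ell^M\le n\ \text{ on }M. \tag{1}$$

*Averaging.* The sum of $\ell^M$ at a vertex of $X\cup Y$ is its number of neighbours in $Z$. By divisibility, $\mathbf 1-\ell^M$ has sum $0$ at every such vertex. So by (1),
$$\mathbf 1_M+\frac{\mathbf 1-\ell^M}{n}$$
is a fractional perfect matching of $G[X,Y]$. By (B), it is the mean of $\mathbf 1_{M'}$ for some random perfect matching $M'$.

The rule $M\to M'$ defines a Markov chain on the perfect matchings of $G[X,Y]$. Draw $M$ from a stationary distribution. Then $\mathbb E\mathbf 1_{M'}=\mathbb E\mathbf 1_M$, so $\mathbb E\ell^M=\mathbf 1$. Thus the fractional perfect matchings $f_z=\mathbb Ef_z^M$ sum to $\mathbf 1$.

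Finally, (1) gives $1=\mathbb E\ell^M(e)\ge (n/3)\,\mathbb P(e\in M)$. Therefore $f_z(e)\le\mathbb P(e\in M)+3/n\le 6/n$. ∎

## 3. Rounding

**Lemma 3.** *Let $0<\delta<1$ and let $n$ be large. Suppose a divisible graph $G$ has a fractional decomposition with all weights at most $6/n$. Then $G$ has a packing whose deletion leaves all partite degrees at most $\delta n$.*

**Proof.** Put $\varepsilon=\delta/3$ and $Z=\{z_1,\dots,z_n\}$. For $e=xy\in E$, let $f_t(e)$ be the weight of $xyz_t$, or $0$ if this is not a triangle. Set
$$b_t(e)=\varepsilon+\sum_{s>t}f_s(e),$$
so that $b_0=1+\varepsilon$ and $b_n=\varepsilon$.

We choose matchings $M_1,\dots,M_n\subseteq E$ in turn. Let $q_t(e)=0$ if $e\in M_1\cup\dots\cup M_t$, and let $q_t(e)=1/b_t(e)$ otherwise. At step $t$, put
$$p_t(e)=f_t(e)\,q_{t-1}(e).$$
If $p_t$ is a fractional matching, choose $M_t$ by applying (B) to $p_t$, and take the triangles $xyz_t$ with $xy\in M_t$. Otherwise halt, and keep $q$ constant from then on. The triangles taken form a packing.

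If step $t$ is performed, an unused edge $e$ stays unused with probability $1-p_t(e)=b_t(e)/b_{t-1}(e)$. Hence $q_t(e)$ is a martingale.

Consider the edges of $E$ at a vertex $v\in X\cup Y$. In step $t$, at most one of them is used, and its $q$-value falls by at most $1/\varepsilon$. Each edge $e$ that stays unused gains $p_t(e)/b_t(e)\le p_t(e)/\varepsilon$. The absolute changes at $v$ therefore sum to at most $2/\varepsilon$.

Let $a$ be one of $f_1,\dots,f_n$ or the constant function $1/n$. Then $\sum_{e\ni v}a(e)q_t(e)$ is a martingale with steps of size at most $12/(\varepsilon n)$. By (A), the inequality
$$\Big|\sum_{e\ni v}a(e)q_t(e)-\frac1{1+\varepsilon}\sum_{e\ni v}a(e)\Big|\le\frac\varepsilon2 \tag{2}$$
fails with probability $e^{-\Omega(n)}$. Fix an outcome in which it holds for all $O(n^3)$ choices of $a,v,t$. Note that $\frac1{1+\varepsilon}\pm\frac\varepsilon2\in[1-2\varepsilon,1]$.

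Apply (2) with $a=f_t$ at time $t-1$. It shows that $p_t$ has sum in $[1-2\varepsilon,1]$ at every vertex of the link of $z_t$. So the process never halts, and by (B) the remaining partite degree of $z_t$ is at most $2\varepsilon n+1\le\delta n$.

Now apply (2) with $a=1/n$ at time $n$. It shows that each $v\in X\cup Y$ meets at most $\varepsilon n$ unused edges of $E$. The remaining graph is divisible, so this bounds the partite degree of $v$. ∎

## 4. A flexible packing

Let $\mathcal T$ be a packing, and let $H$ be the graph formed by its edges. For $e\in H$, let $T(e)$ be the triangle of $\mathcal T$ containing $e$, and let $e^*$ be its third vertex.

Let $F=xyz\notin\mathcal T$ be a triangle of $H$, and put $x'=(yz)^*$, $y'=(xz)^*$ and $z'=(xy)^*$. Call $F$ *flippable* if $F^*:=x'y'z'$ belongs to $\mathcal T$. In that case the *flip*
$$\{x'yz,\ xy'z,\ xyz',\ x'y'z'\}\ \longrightarrow\ \{xyz,\ xy'z',\ x'yz',\ x'y'z\}$$
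brings $F$ into the packing without changing the set of covered edges.

A *request* consists of a class $V\in\{X,Y,Z\}$, a set $S$ of at most six vertices outside $V$, and a matching $P$ in $H[S]$. A vertex $u\in V$ *meets* the request if:

- $us\in H$ for every $s\in S$;
- $stu$ is flippable for every $st\in P$;
- the triangles $T(us)$ for $s\in S$ and $(stu)^*$ for $st\in P$ are all distinct.

**Lemma 4.** *Let $0\le \gamma<1/6$, $\beta=1/6-\gamma$ and $c=\beta(\beta/16)^6$. For large $n$, every graph $G$ of defect at most $\gamma n$ has a packing $\mathcal T$ such that each vertex lies in at most $\beta n$ of its triangles and each request is met by at least $cn$ vertices.*

**Proof.** Take a group $\Gamma=\mathbb F_2^d$ of order $N$, where $2n/\beta\le N<4n/\beta$. Label the three classes by independent uniformly random injections into $\Gamma$, and write $\lambda(v)$ for the label of $v$. Let $\mathcal T$ consist of the triangles of $G$ whose labels sum to zero. This is a packing, since two labels determine the third.

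Given the label of a vertex, the number of triangles of $\mathcal T$ through it has mean at most $n^2/N\le\beta n/2$. A transposition fixing that label changes this number by at most $2$. By (A), it exceeds $\beta n$ with probability $e^{-\Omega(n)}$.

For requests, assume by symmetry that $V=Z$. Fix a set $S\subseteq X\cup Y$ of size at most six, a matching $P$ in $G[S]$, and a triangle $stz_{st}$ of $G$ for each $st\in P$. Condition on any labels of $S$ and of the $z_{st}$ that put these triangles in $\mathcal T$. Every request arises from one of these polynomially many choices.

At least $6\beta n-3$ vertices $u\in Z$ are adjacent in $G$ to all of $S$ and differ from all the $z_{st}$. Fix such a $u$. Choose distinct vertices $s'\notin S$, one for each $s\in S$, so that
$$uss'\quad(s\in S)\qquad\text{and}\qquad s't'z_{st}\quad(st\in P) \tag{3}$$
are triangles of $G$. When they are chosen in turn, each $s'$ must be adjacent to at most four given vertices. This leaves at least $n/3-12\ge n/4$ options for each, so there are at least $(n/4)^{|S|}$ such families $(s')$.

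With probability at least $1/2$, the label $\lambda(u)$ is not of the form $\lambda(s)+\lambda(t)$ with $s,t\in S$. Condition on such a value. The labels $\lambda(s)+\lambda(u)$ then do not occur on $S$, and they are distinct for vertices $s$ in the same class. So for each family, the event
$$\lambda(s')=\lambda(s)+\lambda(u)\quad\text{for all }s\in S$$
has probability at least $N^{-|S|}$. These events are disjoint for different families.

On each of these events, all the triangles in (3) have label sum zero, because $\Gamma$ has characteristic $2$. They are distinct and $u\ne z_{st}$, so $u$ meets the request. The expected number of vertices meeting the request is therefore at least
$$(6\beta n-3)\cdot\frac12\Big(\frac n{4N}\Big)^{6}\ge 2cn.$$

Whether a given $u\in Z$ meets the request depends only on $\lambda(u)$ and on which vertices of $X\cup Y$ carry the labels $\lambda(u)+\lambda(s)$, $s\in S$. So a transposition fixing the conditioned labels changes the count by at most $12$. By (A), the count is below $cn$ with probability $e^{-\Omega(n)}$. A union bound completes the proof. ∎

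## 5. Absorbing the uncovered edges

**Lemma 5.** *Let $0<c\le1$ and $\delta=(c/300)^2$, and let $n$ be large. Let $\mathcal T$ be a packing, with graph $H$, for which each request is met by at least $cn$ vertices. Let $L$ be a divisible graph, edge-disjoint from $H$, with all partite degrees at most $\delta n$. Then $H\cup L$ has a decomposition.*

**Proof.** Write $V_0,V_1,V_2$ for $X,Y,Z$, with indices modulo $3$, and direct edges from $V_i$ to $V_{i+1}$. In $L$ every vertex has equal in-degree and out-degree, so $L$ splits into edge-disjoint directed cycles.

*The gadget.* Let $C=v_0v_1\dots v_{3k-1}$ be one of these cycles, with $v_i\in V_i$. Take new abstract vertices $w_0,\dots,w_{2k}$, and assign $w_j$ to the class $V_{j+1}$. Form the *chain* of $k$ triangles $w_{2j}w_{2j+1}w_{2j+2}$, where $0\le j<k$. The closed walk
$$(u_0,\dots,u_{3k-1})=(w_0,w_1,w_2,\dots,w_{2k},\ w_{2k-2},w_{2k-4},\dots,w_2)$$
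uses each edge of the chain once, and $u_i$ has class $V_{i+1}$. (For $k=1$ the walk is $(w_0,w_1,w_2)$.)

With indices modulo $3k$, call the $3k$ edge-disjoint triangles $v_iu_iu_{i+1}$ *faces*, and let $A_C$ be their union. Then
$$A_C\cup C\ \text{ is decomposed by the $k$ chain triangles and the $3k$ triangles }v_{i-1}v_iu_i. \tag{4}$$

Let $A$ be the abstract vertex-disjoint union of the graphs $A_C$. Each $v_i$ lies in one face, and each $w_j$ lies in at most four. Hence $A$ has maximum degree at most $8$, and $w_j$ is adjacent to at most four of the $v_i$. It is also adjacent to at most two of $w_0,\dots,w_{j-1}$. Moreover,
$$|V(A)|+|E(A)|\le5|E(L)|\le15\delta n^2. \tag{5}$$

*Reduction to an embedding.* We will find a class-preserving map $\varphi:V(A)\to X\cup Y\cup Z$, sending each $v_i$ to its original vertex, such that:

1. edges of $A$ map to edges of $H$, and faces map to flippable triangles;
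2. the triangles $T(\varphi e)$ for edges $e$ of $A$ and $(\varphi F)^*$ for faces $F$ are all distinct;
3. distinct vertices with a common neighbour in $A$ have distinct images.

This suffices. By condition 2, $\varphi$ is injective on edges, and the flips of the triangles $\varphi F$ use disjoint sets of members of $\mathcal T$. Performing all these flips gives a decomposition of $H$ that contains every $\varphi F$. Replacing the triangles $\varphi F$ by the images of the triangles in (4) gives a decomposition of $H\cup L$.

*The greedy embedding.* The $v_i$ are already placed, consistently with condition 3. We place the $w_j$ in order, one gadget after another. A triangle in condition 2 becomes *reserved* once all vertices of its edge $e$ or face $F$ are placed.

The *load* of a vertex $h\in X\cup Y\cup Z$ is the number of placed vertices with image $h$, plus the number of placed edges $e$ with $(\varphi e)^*=h$. Each such vertex accounts for at most eight reserved triangles through $h$, and each such edge for at most two. Call $h$ *heavy* if its load is at least $\sqrt\delta\,n$. By (5), at most $15\sqrt\delta\,n$ vertices are heavy.

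Initially every load is at most $\delta n$. Each step will add at most $7$ to the total load, and nothing to a heavy vertex. Loads therefore stay below $2\sqrt\delta\,n$, so each vertex lies in at most $16\sqrt\delta\,n$ reserved triangles.

To place the next vertex $w$, let $S$ be the set of images of its placed neighbours. There are at most six of these neighbours, and their images are distinct by condition 3. Placing $w$ completes at most two faces, which share only $w$. Let $P$ consist of the images of their edges opposite $w$. This defines a request in the class of $w$, and at least $cn$ vertices $u$ meet it.

Setting $\varphi(w)=u$ adds load to at most seven vertices, namely $u$ and $(us)^*$ for $s\in S$. It reserves at most eight distinct triangles, namely $T(us)$ for $s\in S$ and $(stu)^*$ for $st\in P$. Each of these vertices and triangles is an injective function of $u$, because $s$ and $(us)^*$ determine $u$. Also, $T(us)$ contains $s$ and $(stu)^*$ contains $(st)^*$, and these vertices do not depend on $u$. Consequently:

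- at most $7\cdot15\sqrt\delta\,n$ choices of $u$ add load to a heavy vertex;
- at most $8\cdot16\sqrt\delta\,n$ choices reuse a reserved triangle;
- at most $64$ choices violate condition 3.

Since $233\sqrt\delta\,n+64<cn$, a valid choice remains. This completes the construction of $\varphi$. ∎

## 6. Proof of Theorem 1

Let $G$ be divisible with defect at most $\gamma n$. Take $\beta$, $c$ and $\mathcal T$ from Lemma 4, let $H$ be the graph of $\mathcal T$, and put $\delta=(c/300)^2$.

The graph $G-H$ is divisible and has defect at most $(\gamma+\beta)n=n/6$. By Lemmas 2 and 3, it has a packing that leaves a divisible graph $L$ with all partite degrees at most $\delta n$. By Lemma 5, $H\cup L$ has a decomposition. Together with the packing, this decomposes $G$. ∎

## References

[1] J. Allsop, C. Bowtell, T. Lesgourgues and K. Petrova, Improved bounds on completion of partial Latin squares, arXiv:2609.37877 (2026).

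[2] B. Barber, D. Kühn, A. Lo and D. Osthus, Edge-decompositions of graphs with high minimum degree, *Adv. Math.* 288 (2016), 337–385.

[3] B. Barber, D. Kühn, A. Lo, D. Osthus and A. Taylor, Clique decompositions of multipartite graphs and completion of Latin squares, *J. Combin. Theory Ser. A* 151 (2017), 146–201; arXiv:1603.01043.

[4] P. Bartlett, Completions of $\epsilon$-dense partial Latin squares, *J. Combin. Des.* 21 (2013), 447–463.

[5] J. Blikstad, O. Svensson, R. Vintan and D. Wajc, Simple and asymptotically optimal online bipartite edge coloring, arXiv:2311.04574 (2023).

[6] F. C. Bowditch and P. J. Dukes, Fractional triangle decompositions of dense 3-partite graphs, *J. Comb.* 10 (2019), 255–282.

[7] D. E. Daykin and R. Häggkvist, Completion of sparse partial Latin squares, in *Graph Theory and Combinatorics (Cambridge, 1983)*, Academic Press, 1984, 127–132.

[8] P. E. Haxell and V. Rödl, Integer and fractional packings in dense graphs, *Combinatorica* 21 (2001), 13–38.

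[9] H. He and G. Cheng, Fractional triangle decompositions at partite minimum degree $4n/5$, arXiv:2609.31758 (2026).

[10] P. Keevash, Counting designs, *J. Eur. Math. Soc.* 20 (2018), 903–927; arXiv:1504.02909.

[11] S. Yu and T. Feng, On the completion of $\epsilon$-dense partial Latin squares, arXiv:2606.31143 (2026).
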